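# The core of hedonic diversity games is NP-hard even for Euclidean preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bredereck, Elkind and Igarashi proved that deciding whether a hedonic diversity game has a non-empty core is NP-complete. Their reduction uses unrestricted preferences and unboundedly many agents of each colour. We prove NP-completeness for single-peaked preferences, even when every agent simply ranks ratios by their distance from an ideal ratio. The same proof applies to anonymous hedonic games. We also prove NP-completeness when one colour has only two agents, and show that the two restrictions together do not give an NP-hard problem unless NP = RP. Finally, we refute the conjecture that two single-peaked preference types guarantee a non-empty core.

## 1. Background and results

A *diversity game* has a set $R$ of red agents and a set $B$ of blue agents, with $n=|R|+|B|$. The *ratio* of a coalition $C$ is $|C\cap R|/|C|$. Each agent has a strict linear order on the set $\Theta$ of fractions in $[0,1]$ with denominator at most $n$, and compares coalitions by their ratios. Throughout, "prefers" means "strictly prefers".

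An *outcome* is a partition of the agents. A coalition *blocks* an outcome if all its members prefer it to their own coalitions. An outcome is *stable* if no coalition blocks it, and the *core* is the set of stable outcomes. We write CORE for the problem of deciding whether the core is non-empty.

An order is *single-peaked* if it increases up to some point and decreases afterwards. It is *Euclidean* if it ranks ratios by their distance from an ideal ratio. Euclidean profiles are both single-peaked and single-crossing. In an *anonymous game*, agents rank coalition sizes instead of ratios, and the same terms apply.

### Previous results

Bredereck, Elkind and Igarashi [5] proved the following.

- CORE is NP-complete. They reduce from the same problem for anonymous games, which Ballester [1] had shown to be NP-complete. Both theorems concern unrestricted preferences.
- The core is non-empty if one colour has a single agent, or if all agents have the same preferences.
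- The core can be empty with three single-peaked preference types. They conjectured that it is non-empty with two.

They also gave an algorithm for individual stability under single-peaked preferences. Boehmer and Elkind [3] extended that result to all preferences. They further showed that deciding the existence of a Nash stable outcome is NP-complete, but polynomial when one colour class has constant size. Ganian et al. [7] studied the parameterized complexity of these two individual notions. For a variant with fixed coalition sizes, Boehmer and Elkind [4] proved that the core problem is NP-complete for unrestricted preferences.

Single-peaked anonymous games can have an empty core [2]. On the other hand, single-peakedness makes some otherwise hard problems for these games polynomial, such as maximizing egalitarian welfare [6].

To my knowledge, the complexity of CORE was open for single-peaked preferences, in both diversity games and anonymous games, and also for a colour class of constant size.

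### New results

**Theorem 1.** CORE is NP-complete for diversity games with strict Euclidean preferences, even if every blue agent has ideal ratio 1. It is also NP-complete for anonymous games with strict Euclidean preferences.

**Theorem 2.** With unrestricted strict preferences, CORE is NP-complete even if $|B|=2$.

**Theorem 3.** For single-peaked diversity games with $k=\min(|R|,|B|)\ge1$, CORE has a randomized algorithm with one-sided error and running time $n^{O(k)}$. For fixed $k$ the problem is in RP.

**Theorem 4.** There is a diversity game with 11 agents and only two distinct preference orders, both strict and Euclidean, whose core is empty.

Theorem 4 refutes the conjecture of [5]. Theorems 1–3 give the following picture.

| Preferences | $k=1$ | $k=2$ | $k$ unbounded |
|---|---|---|---|
| unrestricted | core non-empty [5] | **NP-complete** | NP-complete [5] |
| single-peaked or Euclidean | core non-empty [5] | **in RP** (as for every fixed $k$) | **NP-complete** |

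Membership in NP is known [1, 5], so Theorems 1 and 2 need only hardness proofs.

**Notation.** Write $[m]=\{1,\dots,m\}$. The *load* of a coalition $C$ is $|C\cap R|/|C\cap B|\in[0,\infty]$, and an agent's load is that of her coalition. Load $x$ corresponds to the ratio $\varphi(x)=x/(x+1)$, with $\varphi(\infty)=1$. Since $\varphi$ is increasing, we may describe preferences by loads. The device of encoding a size as a ratio, using one agent of the other colour, is from [5].

## 2. Proof of Theorem 1

We build a game in which stability fixes the sizes of all relevant coalitions. Each agent then covers an interval of loads that she prefers to her own, and stability limits how often each load is covered. These limits can be met only by an exact packing of the intervals, which encodes a numerical matching.

### 2.1 The source problem

Yu, Hoogeveen and Lenstra [10] proved that *Restricted Numerical 3-Dimensional Matching* is strongly NP-complete. The input consists of integers $v_1,\dots,v_m,e$ with $\sum_i v_i+m(m+1)=me$. The question is whether there are permutations $\lambda,\mu$ of $[m]$ with $v_i+\lambda(i)+\mu(i)=e$ for all $i$.

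Put
$$a_i=2m+1-e+v_i,\qquad D=\{m+1,\dots,2m\},\qquad T=\{2m+1,\dots,3m\}.$$
The required equation becomes $a_i+(m+\lambda(i))=3m+1-\mu(i)$. So the question is whether there is a bijection $\beta:[m]\to D$ with
$$\{a_i+\beta(i):i\in[m]\}=T.$$
Call such a bijection a *solution*. Writing $\Sigma X$ for the sum of a multiset $X$, we have
$$\sum_i a_i=m^2=\Sigma T-\Sigma D. \tag{1}$$

We may assume $1\le a_i\le 2m-1$ for all $i$. Otherwise there is no solution, and we substitute the fixed no-instance $a=(1,1,7,7)$.

### 2.2 The game

Let
$$S=6m(m+2),\qquad L=2S^3,\qquad M=L+S,\qquad D^+=D\cup\{0,-1\}.$$
Note that $S\ge4(m+3)$ and $S>7m+1$.

There are $m+3$ blue agents, all with ideal ratio 1. Each red agent has an integer *label* $a\in[S+1]$. Her ideal ratio is $\varphi(p)$, where her *ideal load* is
$$p=L+\frac{S+a+1}{2}-\frac1S .$$
Thus $L<p<M+1$. The red agents are as follows.

| Set | Size | Labels |
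|---|---|---|
| $G_d$, for each $d\in D$ | $M-d-1$ | $S-1-2d$ |
| $G_0$ | $M-2S+2$ | $S-1$ |
| $G_{-1}$ | $L$ | $S+1$ |
| $A$ | $m$ | $a_1,\dots,a_m$ |
| $F$ | $S-2$ | each element of $[S-2]\setminus T$, and one further label $S-1-d$ for each $d\in D$ |
| $Z$ | $S$ | $1$ |

For $d\in D^+$, the members of $G_d$ have ideal load $M-d-1/S$. Call them *group agents*. There are at most $3S$ other red agents. The total number of red agents is
$$r=\sum_{d\in D^+}(M-d)-(S+1)=(m+2)M-S-\Sigma D. \tag{2}$$
The game has $O(m^7)$ agents and can be constructed in polynomial time.

To remove ties, increase every red ideal ratio by $n^{-5}$. The number $\varphi(p)$ has denominator at most $2S(M+2)\le n^2$. A midpoint of two elements of $\Theta$ has denominator at most $2n^2$, so it either equals $\varphi(p)$ or is at distance at least $1/(2n^4)$ from it. The shift therefore breaks all ties on $\Theta$ and preserves all strict comparisons. Every comparison between distinct loads established below is strict, so we may calculate with the unshifted ideals.

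### 2.3 The preferences

Every red agent's preferences over loads are single-peaked with peak $p$. The next lemma says that near $M$ they are essentially Euclidean in the load.

**Lemma 5.** Consider a red agent with label $a$ and ideal load $p$.

(a) If $x,y\in[L,L+2S]$ and $|x-p|+2/S\le|y-p|$, she prefers $x$ to $y$.

(b) Let $x<y$ be integers in $[L,L+2S]$. She prefers $x$ if $x+y\ge L+M+a+1$, and prefers $y$ otherwise.

(c) She prefers every load in $(L,M+1]$ to $L$. She prefers $L$ to every smaller load and to $\infty$.

(d) If she belongs to $G_d$, she prefers $M-d$ to every other load that a coalition can have.

(e) If she is a group agent, she prefers every load $M-d$, $d\in D^+$, to every load outside $[M-6m,M+6m]$.

*Proof.* We have $|\varphi(x)-\varphi(p)|=|x-p|/((x+1)(p+1))$. So she ranks loads by the cost $|x-p|/(x+1)$, with cost 1 at $\infty$.

(a) This follows from
$$|y-p|(x+1)-|x-p|(y+1)\ge \frac{2(L+1)}S-4S^2>0.$$

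(b) We have $2p=L+M+a+1-2/S$. The distances of $x$ and $y$ from $p$ differ by $\min(y-x,|x+y-2p|)\ge2/S$, and $x$ is closer exactly when $x+y>2p$. Apply (a).

(c) By (b) she prefers $M+1$ to $L$, and the cost of $L$ is less than 1. The rest is single-peakedness.

(d) There are $m+3$ blue agents, so every other attainable load differs from $M-d$ by at least $1/(m+3)\ge4/S$. By (a) she prefers $M-d$ to $M-d\pm4/S$. Apply single-peakedness.

(e) Her ideal load is within $2m+1+1/S$ of each $M-d$, and at distance at least $4m-1/S$ from $M\pm6m$. Apply (a) and single-peakedness. ∎

For a given outcome, let $N(x)$ be the number of red agents who prefer load $x$ to their own. The loads of the blue agents sum to at most $r\le(m+3)L$. Hence some blue agent has load at most $L$, and she prefers every larger load. It follows that every stable outcome satisfies
$$N(x)\le x-1\qquad\text{for all integers }L<x\le r. \tag{3}$$

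### 2.4 Stability fixes the coalition sizes

Call an outcome *regular* if, for each $d\in D\cup\{0\}$, it contains a coalition $C_d$ with one blue agent and $M-d$ red agents.

**Lemma 6.** Every stable outcome is regular.

*Proof.* Call $d\in D^+$ *missing* if no coalition has load $M-d$. A coalition with that load has at least $M-d$ red agents, so by (2) some index is missing.

*Only one index is missing.* Call a red agent *far* if her load is outside $[M-6m,M+6m]$. If $d$ is missing, then all of $G_d$ and all far group agents prefer $M-d$, by Lemma 5(d,e). By (3), the number of far group agents outside $G_d$ is at most
$$M-d-1-|G_d|\le2S.$$

Suppose two indices are missing. Then there are at most $4S$ far group agents, and hence at most $7S$ far red agents. Let the coalitions with load in $[M-6m,M+6m]$ contain $r'$ red and $b'$ blue agents in total. By (2) and $0<\Sigma D\le S$,
$$(m+2)M-9S\le r'<(m+2)M-S.$$
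If $b'\ge m+2$, then $r'\ge(m+2)(M-6m)=(m+2)M-S$, contradicting the upper bound. If $b'\le m+1$, then $r'\le(m+1)M+S$, contradicting the lower bound because $M>10S$.

So exactly one index $d^*$ is missing. For each other $d\in D^+$, choose a coalition $C_d$ of load $M-d$. By (2),
$$r-\sum_{d\ne d^*}(M-d)=L-1-d^*\le L.$$
Thus each $C_d$ has exactly one blue agent, since a second would require more than $L$ further red agents. The red agents outside these coalitions number at most $L$, so each has load at most $L$ or load $\infty$.

*The missing index is $-1$.* Suppose $d^*\ge0$, and let $W$ be the set of red agents with ideal load below $M-d^*$. We claim that
$$|W|\ge\sum_{d\in D^+,\ d\ge d^*}(M-d).$$
For $d^*=0$ this holds because $W=R\setminus G_{-1}$. For $d^*\in D$ it holds because $W$ contains $A$ and every $G_d$ with $d\ge d^*$.

Hence at least $M-d^*$ members of $W$ lie outside the coalitions $C_d$ with $d>d^*$. Each has load at most $L$ or greater than $M-d^*$. They all prefer $M-d^*$, by Lemma 5(c) and single-peakedness. This contradicts (3). ∎

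### 2.5 Intervals

In a regular outcome, call the red agents in the coalitions $C_d$ *insiders*, and the other $L$ red agents *outsiders*. By Lemma 5(c), every outsider prefers every load in $(L,M+1]$ to her own. Let $\nu(t)$ be the number of insiders who prefer load $L+t$ to their own. By (3), stability implies
$$\nu(t)\le t-1\qquad(t\in[S+1]). \tag{4}$$

The *truncated label* $\alpha_i$ of a red agent $i$ is the minimum of her label and $S-1$. Truncation affects only $G_{-1}$. For an insider $i$ in $C_{d_i}$, put
$$\ell_i=\alpha_i+d_i,\qquad u_i=S-1-d_i.$$
Lemma 5(b) gives
$$i\text{ prefers }L+t\text{ to her own load for every integer }t\in(\ell_i,u_i]. \tag{5}$$
For $i\in G_{-1}$ this interval is empty. If $i\notin G_{-1}$ and $\ell_i\le u_i$, then her ideal load is below her own load. In that case, by Lemma 5(b) and single-peakedness, (5) lists all positive integers $t$ for which she prefers $L+t$.

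We use $+$ for the union of multisets and $c\times\{x\}$ for $c$ copies of $x$. In every regular outcome, the numbers $u_i$ form the multiset
$$U=\sum_{d\in D\cup\{0\}}(M-d)\times\{S-1-d\}.$$
Obtain $Q$ from $U$ by replacing $S-2$ copies of $S-1$ with $1,2,\dots,S-2$. Then
$$\#\{q\in Q:q<t\}-\#\{u\in U:u<t\}=t-1\qquad(t\in[S-1]), \tag{6}$$
$$\Sigma U-\Sigma Q=\sum_{t=1}^{S-1}(t-1). \tag{7}$$

Define three more multisets:
$$
\begin{aligned}
K&=(\text{labels of }F)+(M-S+2)\times\{S-1\},\\
I&=\{a_1,\dots,a_m\}+\sum_{d\in D}(M-d-1)\times\{S-1-2d\},\\
J&=T+\sum_{d\in D}(M-d-1)\times\{S-1-d\}.
\end{aligned}
$$
The definition of $F$ and equation (1) give
$$Q=K+J,\qquad \Sigma J-\Sigma I=\sum_{d\in D}(M-d)d. \tag{8}$$
Finally, the truncated labels of all red agents form the multiset
$$K+I+(L-S)\times\{S-1\}+S\times\{1\}. \tag{9}$$

### 2.6 A solution gives a stable outcome

Let $\beta$ be a solution. Form the following coalitions, each with one blue agent, and leave the last blue agent alone.

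- For $d\in D$, the coalition $C_d$ contains $G_d$ and the agent of $A$ with index $\beta^{-1}(d)$.
- The coalition $C_0$ contains $G_0$, $F$, and $S$ members of $G_{-1}$.
- One further coalition contains the remaining $L$ red agents.

This outcome is regular. Every insider has $\ell_i\le u_i$; for agents in $A$ this holds because $a_i+2\beta(i)\le6m-1\le S-1$. Since $\beta$ is a solution, the $\ell_i$ form the multiset $K+J=Q$.

The insiders in $G_{-1}$ prefer no load below $M$. So (5) and (6) give $\nu(t)=t-1$ for $t\in[S-1]$. Also $\nu(S)=0$. For $t>S$, only the $S$ insiders in $G_{-1}$ can prefer $L+t$, so $\nu(t)\le t-1$. As there are $L$ outsiders, (3) holds.

Suppose some coalition blocks. It is not all blue, because load 0 is worst for blue agents. Every red agent currently has load in $[L,M]$, so by Lemma 5(c) the blocking coalition has finite load greater than $L$. By (3), it cannot have exactly one blue agent. It therefore has more than $2L$ red agents.

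However, by Lemma 5(d) it contains no member of any $G_d$ with $d\ge0$. That leaves at most $L+3S<2L$ red agents, a contradiction. The outcome is stable.

### 2.7 A stable outcome gives a solution

Take a stable outcome. It is regular by Lemma 6.

Every insider in $G_{-1}$ prefers $M+1$, so by (4) there are at most $S$ of them. Thus the outsiders include $L-S$ members of $G_{-1}$, and the other $S$ outsiders have truncated labels at least 1. By (9), summing over insiders,
$$\sum_i\alpha_i\le\Sigma K+\Sigma I,$$
with equality only if their truncated labels form $K+I$. Adding $\sum_i d_i=\sum_{d\in D}(M-d)d$ and using (8), we obtain $\sum_i\ell_i\le\Sigma Q$.

Now (4), (5) and (7) give
$$
\begin{aligned}
\sum_{t=1}^{S-1}(t-1)
&\ge\sum_{t=1}^{S-1}\#\{i:\ell_i<t\le u_i\}
=\sum_i\max(u_i-\ell_i,0)\\
&\ge\sum_i(u_i-\ell_i)
\ge\Sigma U-\Sigma Q=\sum_{t=1}^{S-1}(t-1).
\end{aligned}
$$
Equality holds throughout. Therefore:

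1. the insiders' truncated labels form $K+I$;
2. every insider has $\ell_i\le u_i$;
3. each $t\in[S-1]$ lies in exactly $t-1$ of the intervals $(\ell_i,u_i]$.

By items 2 and 3, $\#\{i:\ell_i<t\}-\#\{i:u_i<t\}=t-1$ for $t\in[S-1]$. There are $|Q|$ numbers $\ell_i$, all in $[S-1]$. Comparison with (6) shows that they form exactly $Q=K+J$.

Let $V$ be the set of insiders outside $C_0$. Let $I'$ and $J'$ be the multisets of the $\alpha_i$ and of the $\ell_i$, respectively, over $i\in V$. Since $\ell_i=\alpha_i$ on $C_0$, cancellation gives
$$I'+J=J'+I.$$
The multisets $I$ and $J$ have no common value, because for all $i\in[m]$, $t\in T$ and $d,d'\in D$,
$$a_i<t<S-1-2d<S-1-d'.$$
Hence $I\subseteq I'$ and $J\subseteq J'$. All four multisets have size $\sum_{d\in D}(M-d)$, so $I'=I$ and $J'=J$.

Let $V_0$ consist of the $m$ agents of $V$ with $\ell_i\in T$. They have $\alpha_i<3m$, so their truncated labels are exactly $a_1,\dots,a_m$.

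Every $i\in V\setminus V_0$ has $\alpha_i=S-1-2e_i$ for some $e_i\in D$, and each $d\in D$ occurs as $e_i$ exactly $M-d-1$ times. Item 2 gives $d_i\le e_i$. On the other hand, $I'=I$ and $J'=J$ give
$$\sum_{i\in V\setminus V_0}d_i=\sum_{i\in V\setminus V_0}(\ell_i-\alpha_i)=\sum_{d\in D}(M-d-1)d=\sum_{i\in V\setminus V_0}e_i.$$
So $d_i=e_i$ for all these agents.

Consequently each $C_d$, $d\in D$, contains exactly one member of $V_0$. The sums $\alpha_i+d_i$ over $V_0$ form $T$, so this assignment is a solution. This proves Theorem 1 for diversity games.

### 2.8 Anonymous games

Keep only the red agents, and let each rank sizes $x$ by $|x-p|$. These orders are strict because $2p$ is not an integer.

Read "load" as "size" throughout. Lemma 5(a) is now immediate, and parts (b)–(e) follow as before, with load $\infty$ omitted. Condition (3) follows directly from stability. In Lemma 6, regard each coalition as having exactly one blue agent, so that $b'$ counts coalitions. Sections 2.5 and 2.7 are unchanged. In Section 2.6, Lemma 5(c) excludes blocking coalitions of size at most $L$, and (3) excludes all larger ones. ∎

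## 3. Proof of Theorem 2

We reduce from Vertex Cover [8]: does a given graph have at most $c$ vertices that meet all edges? Let its vertex set be $V$, with $c\le|V|$, and number its edges $e_2,\dots,e_q$. Put
$$L=c+q,\qquad s=L+q+1+|V|+q^2.$$

Create one red agent for each vertex. Let $F_1$ consist of $q$ new red agents. For $2\le j\le q$, let $F_j$ consist of the two ends of $e_j$ and $j-2$ new red agents. Add further red agents until $|R|=s+L$. There are two blue agents, $b_1$ and $b_2$.

Let $P=\{L+1,\dots,L+q\}$. The preferences begin as follows. Unlisted loads come last, and unspecified comparisons are arbitrary.

- A red agent $i$ ranks first the loads $L+j$ with $i\in F_j$, then $s$, then the rest of $P$, then $\infty$.
- Agent $b_1$ ranks $s$ first, then 0.
- Agent $b_2$ ranks the loads in $P$ first, then 0.

In a stable outcome nobody prefers being alone. So a coalition containing both colours consists either of $b_1$ and $s$ red agents, or of $b_2$ and $L+j$ red agents for some $j\in[q]$.

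Suppose $b_1$ has load 0. Then all red agents prefer $s$, except possibly members of a single set $F_j$. Since $|F_j|\le q\le L$, at least $s$ red agents prefer $s$, and $s$ of them block together with $b_1$.

Thus every stable outcome has the following form: $b_1$ is with $s$ red agents, the set $O$ of the other $L$ red agents has load $\infty$, and $b_2$ has load 0.

An outcome of this form can be blocked only by $b_2$ together with $L+j$ red agents, for some $j\in[q]$. The red agents who prefer $L+j$ are exactly those in $O\cup F_j$. So the outcome is stable if and only if $|F_j\setminus O|\le j-1$ for all $j$. Equivalently, $F_1\subseteq O$ and $O$ meets each of $F_2,\dots,F_q$.

Such a set $O$ of size $q+c$ exists exactly when at most $c$ agents meet all of $F_2,\dots,F_q$. A non-vertex member of $F_j$ can be replaced by an end of $e_j$. Hence the core is non-empty exactly when the graph has a vertex cover of size at most $c$. ∎

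## 4. Proof of Theorem 3

The *Exact Matching* problem asks whether a graph with some marked edges has a perfect matching containing a prescribed number of marked edges. It has a randomized polynomial-time algorithm that never accepts a no-instance [9].

The same algorithm tests whether a multigraph with non-negative integer weights, written in unary, has a perfect matching of prescribed weight. Replace each edge of weight $w$ by a path with $2w+3$ edges, and mark $w$ of its odd-numbered edges.

**Fixing the ratios.** By symmetry assume $|B|=k$. Merging all-red coalitions does not affect stability. Enumerate the partitions of $B$ and the number of red agents joining each block; the remaining red agents form one coalition. There are $n^{O(k)}$ choices.

Write $\Theta=\{\theta_1<\dots<\theta_\tau\}$. Each choice fixes at most $k+1$ *rooms*, where room $j$ has ratio $\theta_{s_j}$ and $n_j$ places for red agents. It also fixes every blue agent's ratio. It remains to assign the red agents to rooms.

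Write $\theta_t=x/(x+y)$ with $x,y$ coprime non-negative integers. A blocking coalition of ratio $\theta_t$ exists exactly when at least $x$ red and at least $y$ blue agents prefer $\theta_t$. Put $c(t)=x-1$ if at least $y$ blue agents prefer $\theta_t$, and $c(t)=n$ otherwise. An assignment is stable exactly when, for every $t$, at most $c(t)$ red agents prefer $\theta_t$.

**Tokens.** Suppose red agent $i$ is placed in room $j$. By single-peakedness, the indices of the ratios she prefers form an interval $[f,s_j)$ or $[s_j+1,f)$, where $f=f(i,j)\in[\tau+1]$. Write the empty interval as $[s_j,s_j)$. In the first case call her an *opening token* at time $f$, and in the second a *closing token* at time $f$.

Enumerate also the number $o_j$ of opening tokens in each room. The number of red agents who prefer $\theta_t$ is then
$$\#\{\text{opening tokens at times}\le t\}-\#\{\text{closing tokens at times}\le t\}+g(t),$$
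where
$$g(t)=\sum_{j:\,s_j+1\le t}(n_j-o_j)-\sum_{j:\,s_j\le t}o_j$$
depends only on the enumerated data.

Add polynomially many *fixed* tokens so that, for each $t\le\tau$, the number of fixed opening tokens minus the number of fixed closing tokens up to time $t$ is $g(t)-c(t)$. Then add fixed tokens at time $\tau+1$ to make the total numbers of opening and closing tokens equal. These totals depend only on the enumerated data.

Stability now says that, up to every time, there are at least as many closing tokens as opening tokens. This is equivalent to the existence of a perfect pairing of opening with closing tokens in which each closing token is no later than its partner. Necessity of the counting condition is clear, and for sufficiency one pairs the tokens in sorted order.

**The matching instance.** Form a multigraph whose vertices are the red agents and the fixed tokens. A *state* of a red agent is a room, and a fixed token has just one state. For any two distinct vertices, add one edge for each pair of states that makes one of them an opening token and the other a closing token that is no later.

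A perfect matching chooses a room for each red agent together with a valid pairing. So a stable assignment with the enumerated data exists exactly when some perfect matching puts $o_j$ opening and $n_j-o_j$ closing red agents in each room $j$.

Give the at most $2k+2$ pairs (room, kind of token) distinct weights from $1,n+1,\dots,(n+1)^{2k+1}$. Give fixed tokens weight 0, and give each edge the sum of the weights of its two states. All the counts are at most $n$, so the weight of a perfect matching determines them.

We thus obtain $n^{O(k)}$ Exact Matching instances, each of size $n^{O(k)}$. The core is non-empty exactly when one of them is a yes-instance. ∎

## 5. Proof of Theorem 4

Type I consists of three red agents with ideal ratio $0.817$. Type II consists of six red and two blue agents with ideal ratio $0.889$. Twice either ideal has reduced denominator 500, whereas a sum of two elements of $\Theta$ has denominator at most 121. So both orders are strict.

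In terms of loads, type I has
$$5\succ4\succ6\succ7\succ3\succ8\succ9\succ2\succ\infty,$$
and its preferences increase on $[0,4]$. The preferences of type II increase on $[0,8]$ and satisfy $4\succ\infty$.

Consider any outcome, and let $s$ be the largest load of a blue agent. If $s\le5$, the six red agents of type II and one blue agent block at load 6.

Otherwise $s\in\{6,7,8,9\}$, and some coalition $C$ has $s$ red agents and one blue agent. The other blue agent $b$ has load at most $9-s$. Each of the $9-s$ red agents outside $C$ has load at most $9-s$ or load $\infty$. In each case below, $b$ blocks together with the listed red agents.

- **$s=6$.** If $C$ has at least two agents of type I, take two of them and the three red agents outside $C$, giving load 5. Otherwise take four red agents of type II from $C$ and the three outside, giving load 7.
- **$s=7$.** If $C$ has at least two agents of type I, take two of them and the two red agents outside $C$, giving load 4. Otherwise $C$ contains all six red agents of type II. Take them and the two outside, giving load 8.
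- **$s\ge8$.** Take the three agents of type I, giving load 3. Each currently has load 8, 9, $\infty$, or at most 1.

Every outcome is blocked, so the core is empty. ∎
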